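\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Schw}{Schw}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Limits of the spacetime Bartnik mass]{The ADM, Bondi, and small-sphere limits of Bartnik's quasi-local mass outside of time symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-local mass should tend to the ADM mass at spatial infinity, tend to the Bondi mass at null infinity, and recover the matter density on small spheres. For Bartnik's mass, results of this kind have been available only when both the region and its extensions are time-symmetric. We prove all three limits for general 3-dimensional initial data satisfying the dominant energy condition, using the outward-minimizing non-degeneracy condition and any of three boundary conditions. In particular, a geodesic ball of small radius $r$ has Bartnik mass $\frac{r^3}{6}\sqrt{\mu^2-|J|^2}+o(r^3)$. A main tool is a spacetime version of Jauregui's smoothing of the Bartnik boundary conditions. The sharp lower bounds are deduced from a Penrose inequality with a non-sharp constant, by filling in the sphere with a black hole that nearly attains the best constant.
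\end{abstract}

\maketitle

\section{Introduction}

This paper determines the behavior of Bartnik's quasi-local mass \cite{Ba1,Ba2} on very large and very small spheres, with no assumption of time symmetry. These limits are among the standard tests of a quasi-local mass \cite{Mc,Sz}. Since Bartnik's mass is an infimum of ADM masses of extensions, each test calls for an asymptotically sharp lower bound that holds for every extension. In the time-symmetric case inverse mean curvature flow supplies such a bound. The general case has remained open; see \cite[Section 4]{Mc}.

We begin with the objects involved. An \emph{initial data set} $(X,g,k)$ is a connected, orientable, smooth Riemannian 3-manifold with a smooth symmetric 2-tensor $k$. We set
$$\mu=\tfrac12\left(R_g+(\tr k)^2-|k|^2\right),\qquad J=\Div\left(k-(\tr k)g\right).$$
The \emph{dominant energy condition} (DEC) is $\mu\geq|J|$, and it is \emph{strict} where $\mu>|J|$.

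\begin{definition}
The \emph{Bartnik data} of a closed surface $\Sigma\subset X$ with outward unit normal $\nu$ are $\cB(\Sigma)=(\gamma,H,T,\omega)$. Here $\gamma$ is the induced metric, $H$ the mean curvature, $T=\tr_\gamma k$, and $\omega=k(\nu,\cdot)|_{T\Sigma}$. We call $\Sigma$ \emph{untrapped} if $H>|T|$. Boosting the normal frame of $\Sigma$ by $\beta\in C^\infty(\Sigma)$ replaces $\cB$ with
$$\cB^\beta=(\gamma,\;H\cosh\beta+T\sinh\beta,\;T\cosh\beta+H\sinh\beta,\;\omega+d\beta).$$
We write $\cB_-\succeq\cB_+$ if $\gamma_-=\gamma_+$ and
$$H_--H_+\geq\sqrt{(T_--T_+)^2+|\omega_--\omega_+|^2},$$
and $\cB_-\succ\cB_+$ if the inequality is strict everywhere. Both relations are preserved when the same boost is applied to the two sides.
\end{definition}

\begin{definition}
A \emph{region} $\Omega$ is an initial data set satisfying the DEC whose boundary is compact, connected, and nonempty. It is \emph{extendable} if it lies in the interior of a larger initial data set satisfying the DEC. An \emph{exterior} $M$ is a complete, asymptotically flat (AF) initial data set with one end and compact boundary that satisfies the DEC; the normal of $\partial M$ points into $M$. Given an identification of $\partial M$ with $\partial\Omega$, we call $M$ an \emph{extension} of $\Omega$ of
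\begin{itemize}
\item \emph{Type 1}, if the two sets of data join smoothly on $\Omega\cup M$,
\item \emph{Type 2}, if $\cB(\partial\Omega)=\cB(\partial M)$,
\item \emph{Type 3}, if $\partial M$ has $H>0$ and $\cB(\partial\Omega)\succeq\cB(\partial M)^\beta$ for some $\beta$.
\end{itemize}
\end{definition}

For $(E,P)\in\R\times\R^3$ put $|(E,P)|=\sqrt{E^2-|P|^2}$ if $E\geq|P|$, and $|(E,P)|=0$ otherwise. The ADM mass $m_{ADM}$ is this length of the ADM energy-momentum. For $i=1,2,3$, the Bartnik mass is
$$m_B^{(i)}(\Omega)=\inf\{m_{ADM}(M)\;|\;M\text{ is a Type $i$ extension of $\Omega$ satisfying }\cN\},$$
where $\cN$ is a non-degeneracy condition. If $\partial\Omega$ is untrapped, then $m_B^{(3)}\leq m_B^{(2)}\leq m_B^{(1)}$.

\medskip
\paragraph{\emph{Condition $\cN$:}}
Let $a(M)$ be the infimum of the areas of surfaces enclosing $\partial M$. Except in section \ref{sec_N}, we take $\cN$ to be Bray's condition \cite{Br} that $\partial M$ is outward-minimizing, that is, $a(M)=|\partial M|$.

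Little depends on this exact choice. Say that $M$ has an \emph{untrapped foliation} if it is foliated by closed untrapped surfaces, starting with $\partial M$. In that case $\partial M$ is strictly outward-minimizing, by the divergence theorem. By the maximum principle, $M$ also contains no closed minimal surface and no enclosing surface with $H\leq|T|$; in particular no apparent horizon encloses $\partial M$. The upper bounds in the next three theorems come from such extensions, so any of these requirements may be added to $\cN$.

\medskip
Our main results are the following. The asymptotic conditions are recalled in section \ref{sec_prelim}. In the first two statements, $X$ is complete, with one end and no boundary, and $\Omega_r$ is the compact region bounded by the coordinate sphere of radius $r$.

\begin{thm}\label{thm_adm}
If $X$ is asymptotically flat and satisfies the DEC, then for $i=1,2,3$,
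$$\lim_{r\to\infty}m_B^{(i)}(\Omega_r)=m_{ADM}(X).$$
\end{thm}

\begin{thm}\label{thm_bondi}
If $X$ is asymptotically hyperboloidal and satisfies the DEC, with Bondi energy-momentum $(E_B,P_B)$, then for $i=1,2,3$,
$$\lim_{r\to\infty}m_B^{(i)}(\Omega_r)=|(E_B,P_B)|.$$
\end{thm}

\begin{thm}\label{thm_small}
Let $p$ be an interior point of an initial data set satisfying the DEC, and let $B_r(p)$ be the closed geodesic ball. Then for $i=1,2,3$,
$$\lim_{r\to0}\frac{m_B^{(i)}(B_r(p))}{r^3}=\frac16\sqrt{\mu(p)^2-|J(p)|^2}.$$
\end{thm}

All three follow from one first-order formula for the Bartnik mass of nearly round spheres, Theorem \ref{thm_first}. Its upper and lower bounds both rely on the next result, which turns a corner into a smooth junction without touching the region.

\begin{thm}\label{thm_smooth}
Let $\Omega$ be an extendable region with untrapped boundary. Let $M$ be a Type 3 extension with $\cB(\partial\Omega)\succ\cB(\partial M)^\beta$ for some $\beta$, and let $W$ be a neighborhood of $\partial M$. Then $\Omega$ has a Type 1 extension $\hat M$ such that
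\begin{enumerate}
\item[(i)] $\hat M$ is obtained from $M$ by changing the data only in a compact subset of $W$,
\item[(ii)] $a(\hat M)\geq\frac1{64}a(M)$, and
\item[(iii)] $\hat M$ has an untrapped foliation if $M$ does.
\end{enumerate}
\end{thm}

The lower bounds are obtained as follows. Let $c_*$ be the best constant in the inequality $m_{ADM}\geq c_*\sqrt a$ for black hole initial data, where $a$ is the least enclosing area. It is positive by a theorem of B. Allen, E. Bryden, D. Kazaras, and M. Khuri \cite{ABKK}. We replace the inside of the sphere by a black hole that nearly attains $c_*$ and has nearly the expected mass. After attaching an arbitrary extension and smoothing, we apply the inequality with constant $c_*$ to the result. The unknown constant cancels.

\medskip
\paragraph{\emph{Prior results:}}
For time-symmetric regions and extensions, G. Huisken and T. Ilmanen proved the ADM limit \cite[Section 9]{HI}, and D. Wiygul proved the small-sphere limit \cite{Wi}. Even when $k=0$ on the region, Theorems \ref{thm_adm} and \ref{thm_small} say more, because the extensions may have $k\neq0$. Outside of time symmetry, S. McCormick and M. Wolff gave upper bounds for data with constant $H,T$ and $\omega=0$ \cite{MW}. L. Andersson, M. Khuri, M. Mars, and W. Simon used \cite{ABKK} to prove positivity of a Bartnik mass for regions associated with black holes \cite{AKMS}. Bounding mass from below by filling in with a black hole goes back to Bray's inner mass \cite{Br}; see \cite{MM} and, for fill-ins satisfying the DEC, \cite{EKM}. The sharp spacetime Penrose inequality has recently been announced \cite{O1}, as has a replacement of hyperboloidal ends by AF ends with control of mass and enclosing area \cite{O2}. The latter is close to the upper bound in Theorem \ref{thm_bondi} and to Proposition \ref{prop_best}(a). We use neither result.

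The strategy for Theorem \ref{thm_smooth} is that of J. Jauregui \cite{Ja1}, who treated $k=0$. One changes the lapse of a mean-convex foliation so that the energy condition becomes strict immediately outside the region, moves the corner into the strict zone, and smooths it there. The smoothing step is modeled on work of P. Miao \cite{Mi} and of S. Brendle, F. Marques, and A. Neves \cite{BMN}. Positive mass theorems for initial data with corners or creases are proved in \cite{JW,KKL}. We also use Jauregui's change of lapse to prove a gluing result, Proposition \ref{prop_glue}. It is an elementary DEC counterpart of the obstruction-free vacuum gluing of S. Czimek and I. Rodnianski \cite{CR} and of Y. Mao, S.-J. Oh, and Z. Tao \cite{MOT}. The use of Bogovski\u{\i}-type operators comes from \cite{MOT}.

\section{Preliminaries}\label{sec_prelim}

We write $g_E$ for the Euclidean metric and $\sigma$ for the unit round metric on $S^2$. An end is \emph{asymptotically flat} if it has coordinates in which $g-g_E=O_2(|x|^{-q})$ and $k=O_1(|x|^{-1-q})$ for some $q\in(\frac12,1]$, and $\mu,J$ are integrable on it.

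An end is \emph{asymptotically hyperboloidal} if it has Wang's asymptotics (cf. \cite{Sa}). This means that $g=\frac{dr^2}{1+r^2}+\gamma_r$ on $(r_0,\infty)\times S^2$, and on the coordinate spheres
$$\gamma_r=r^2\sigma+\frac{\mathbf m}{r}+O(r^{-2}),\qquad k|_{TS_r}=r^2\sigma+\frac{\mathbf p}{r}+O(r^{-2}),\qquad \omega=O(r^{-2}).$$
Here $\mathbf m,\mathbf p$ are smooth symmetric tensors on $S^2$, the errors are measured in $C^l(S^2,\sigma)$ for every $l$, and the expansion of $\gamma_r$ may be differentiated in $r$. With $\fm=\frac14\tr_\sigma(\mathbf m+2\mathbf p)$, the Bondi energy-momentum is
$$E_B=\frac1{4\pi}\int_{S^2}\fm,\qquad P_B=\frac1{4\pi}\int_{S^2}\fm\,x.$$

\emph{Scaling} data by $\ell>0$ means passing to $(\ell^2g,\ell k)$. This multiplies all masses by $\ell$ and preserves the DEC.

\subsection{Enclosing area}
Suppose $X$ has a designated AF end and either a compact boundary or a second end. An \emph{enclosing domain} is a closed domain $G$ with compact, piecewise smooth frontier $\partial G$ that misses a neighborhood of infinity in the designated end and contains a neighborhood of $\partial X$, respectively of infinity in the second end. Put $a(X)=\inf|\partial G|$. Letting $\partial G$ run along $\partial X$, with that part of its area counted, gives the same infimum. For an enclosing surface $S$, let $a(X;S)$ be the infimum over those $G$ that contain everything inside $S$. These definitions need only a continuous metric.

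\begin{lemma}\label{lemma_area}
Let $W\cong\Sigma\times[0,1]$ be the part of $X$ between an inner enclosing surface $S_0$ and an outer one $S_1$.
\begin{enumerate}
\item[(a)] If the projection $W\to S_1$ is $L$-Lipschitz, $L\geq1$, then $a(X;S_0)\geq L^{-2}a(X;S_1)$.
\item[(b)] Suppose $W=\{s_1\ell\leq|x|\leq s_2\ell\}$ and $\frac12g_E\leq g\leq2g_E$ on $W$. Let $a_{in}$ be the infimum of $|\partial G|$ over enclosing domains lying inside $S_1$. Then, with $C=C(s_1,s_2)$,
$$a(X)+C\ell^{-1}a(X)^{3/2}\geq\min\{a_{in},\,a(X;S_0)\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G$ contain the inside of $S_0$. Each line of the collar that ends in $S_1\setminus G$ meets $\partial G$. The area formula then gives $|\partial(G\cup W)|\leq L^2|\partial G|$.

(b) Let $\alpha=|\partial G|$. By the relative isoperimetric inequality, $W\cap G$ or $W\setminus G$ has volume at most $C\alpha^{3/2}$. So there is a coordinate sphere $S\subset W$, transverse to $\partial G$, for which $S\cap G$ or $S\setminus G$ has area at most $C\ell^{-1}\alpha^{3/2}$. In the first case intersect $G$ with the inside of $S$, which gives a competitor for $a_{in}$. In the second take the union, which gives a competitor for $a(X;S_0)$.
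\end{proof}

\subsection{Linearized charges}
We record data on a compact domain of $\R^3$ as $u=(h,k)$, where $g=g_E+h$, and put $\|u\|=\|h\|_{C^2}+\|k\|_{C^1}$. With $\hat h=h-(\tr_{g_E}h)g_E$ and $\hat k=k-(\tr_{g_E}k)g_E$,
$$\Phi(u):=(\mu,J)=\cL u+\cR(u),\qquad \cL u=\left(\tfrac12\partial_i\partial_j\hat h_{ij},\;\partial_j\hat k_{ij}\right).$$
The remainder satisfies $\cR(0)=0$ and, for small $u,u'$,
\begin{equation}\label{eq_rem}
|\cR(u)-\cR(u')|\leq C(\|u\|+\|u'\|)\|u-u'\|.
\end{equation}
For an affine function $f$ and a Euclidean Killing field $V$, consider the Euclidean flux
$$\frac1{8\pi}\int_{|x|=s}\left[\tfrac12\left(f\partial_j\hat h_{ij}-\hat h_{ij}\partial_jf\right)+\hat k_{ij}V^j\right]\frac{x^i}{s}.$$
Its values on $(f,V)=(1,0)$, $(0,e_i)$, $(x^i,0)$, $(0,e_i\times x)$ form a vector $Q_s(u)=(E,P,Z,L)\in\R^{10}$, which is linear in $u$. On an AF end, the first four components converge to the ADM energy-momentum as $s\to\infty$. The \emph{moments} of a pair $F=(F^0,F^1)$, consisting of a function and a 1-form, are the ten corresponding values of $\frac1{8\pi}\int(fF^0+F^1(V))$. By the divergence theorem,
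\begin{equation}\label{eq_flux}
Q_{s'}(u)-Q_s(u)=\text{the moments of $\cL u$ over }\{s\leq|x|\leq s'\}.
\end{equation}

\begin{lemma}\label{lemma_charges}
Consider an AF end with coordinates $z$ and energy-momentum $(E,P)$, and fix $y\in\R^3$. Let $u_\lambda$ be its scaling by $\lambda^{-1}$, in the coordinates $x=y+z/\lambda$. On a shell $\{s_1\leq|x|\leq s_2\}$ with $s_1>|y|$ we have $\|u_\lambda\|=O(\lambda^{-q})$, and, uniformly in $s$,
$$\lambda Q_s(u_\lambda)\to(E,\,P,\,Ey,\,y\times P)\quad\text{as }\lambda\to\infty.$$
\end{lemma}

\begin{proof}
The norm bound is the decay assumption. For the original data $u$, the field $\cL u=\Phi(u)-\cR(u)$ is integrable on the end, since $q>\frac12$. The component of $\lambda Q_s(u_\lambda)$ belonging to $(f,V)$ is the flux of $u$ through the sphere $|z+\lambda y|=\lambda s$, tested against $(f,V)(y+z/\lambda)$. By the divergence theorem, the constant part of this test pair contributes $Ef(y)+P\cdot V(y)+o(1)$. The linear part contributes at most $C\lambda^{-1}\big(1+\int_{|z|\leq C\lambda}|z||\cL u|\big)$, which tends to zero by dominated convergence.
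\end{proof}

\section{Local deformations under the dominant energy condition}\label{sec_local}

Consider a compact collar on which $g=N^2dt^2+\gamma_t$, and put $\nu=N^{-1}\partial_t$. Let $A$ and $K$ be the second fundamental form and Gauss curvature of the leaves. Decompose $k$ into its tangential part $k^\top$, the form $\omega$, and $\kappa=k(\nu,\nu)$. With a dot for $\partial_t$, and with $\nabla,\Delta,\Div,d$ acting along the leaves, the constraints read
\begin{equation}\label{eq_constraints}
\begin{aligned}
\mu&=-\nu(H)-\tfrac12(H^2+|A|^2)+K-N^{-1}\Delta N+\tfrac12\big((\tr k)^2-|k|^2\big),\\
J(\nu)&=-\nu(T)+H\kappa-\langle A,k^\top\rangle+\Div\omega+2\omega(\nabla\log N),\\
J^\top&=N^{-1}\dot\omega+H\omega+\Div k^\top-d(T+\kappa)+(k^\top-\kappa\gamma)(\nabla\log N).
\end{aligned}
\end{equation}

Given a smooth function $\rho=\rho(t)$ with values in $[\frac12,2]$, the \emph{change of lapse by $\rho$} replaces $N$ with $\rho N$ and keeps $\gamma_t,k^\top,\omega,\kappa$. The leaves then have Bartnik data $(\gamma,H/\rho,T,\omega)$. The next lemma extends the computation in \cite[Section 3]{Ja1} to $k\neq0$.

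\begin{lemma}\label{lemma_lapse}
If $H>0$ on the collar, there are constants $\Lambda,c>0$ such that, wherever $\rho'\geq\Lambda|\rho-1|$, the change of lapse by $\rho$ increases $\mu-|J|$ by at least $c\rho'$. For $t=|x|$ on a fixed shell, the constants are uniform over all data with $\|u\|$ sufficiently small.
\end{lemma}

\begin{proof}
In \eqref{eq_constraints}, $\nu$, $A$, and $H$ are divided by $\rho$, while $\nabla\log N$ and $N^{-1}\Delta N$ do not change. The only term in which $\rho'$ appears is $-\rho^{-1}\nu(H/\rho)$. Hence $\mu-|J|$ increases by at least
$$\rho^{-3}N^{-1}H\rho'-C|\rho-1|,$$
where $C$ is controlled by two derivatives of $g$ and one of $k$. Take $\Lambda$ large.
\end{proof}

Once the DEC is strict, the normal frame of the boundary can be boosted freely.

\begin{lemma}\label{lemma_boost}
Suppose $g=dt^2+\gamma_t$ on $\Sigma\times[0,t_0]$ and the DEC is strict there. Let $\beta\in C^\infty(\Sigma)$. For all small $\delta>0$ the data can be changed on $\{t\leq\delta\}$ so that the DEC stays strict, the Bartnik data $\cB$ of $\{t=0\}$ become $\cB^\beta$, and the projection $\{t\leq\delta\}\to\{t=\delta\}$ is $2$-Lipschitz. If $\cB$ is untrapped, so are the new leaves $\{t=\mathrm{const}\}$ for $t\leq\delta$.
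\end{lemma}

\begin{proof}
Consider the Lorentzian metric $-d\tau^2+g+2\tau k+\tau^2b$ for small $|\tau|$, where $b$ is a symmetric tensor. At $\tau=0$, the spatial part of its Einstein tensor $\mathbf G$ is $b-(\tr b)g$ plus terms determined by $(g,k)$. We may therefore choose $b$ so that this part equals $\mu^{-1}J\otimes J$. Then $\mathbf G=\mu^{-1}\xi\otimes\xi$ at $\tau=0$, where $\xi=\mathbf G(\partial_\tau,\cdot)$ is timelike. So $\mathbf G(n,\cdot)$ is timelike and $\mathbf G(n,n)>0$ for every unit timelike vector $n$. By continuity this persists for small $|\tau|$, as long as $n$ ranges over a compact set.

Choose a smooth $\chi$ supported in $[0,1)$ with $\chi(0)=0$, $\chi'(0)=1$, and $|\chi'|\leq1$. Take the data induced on the graph $\tau=\delta\chi(t/\delta)\tanh\beta$. On $\{t\leq\delta\}$ its metric is
$$\big(1-\chi'(t/\delta)^2\tanh^2\beta\big)dt^2+\gamma_0+O(\delta).$$
For small $\delta$ the graph is thus uniformly spacelike, satisfies the strict DEC, and has the stated Lipschitz property. At $t=0$ the unit normal to $\Sigma$ in the graph is $\cosh\beta\,\partial_t+\sinh\beta\,\partial_\tau$, so the Bartnik data are $\cB^\beta$. Finally, the leaves with $t\leq\delta$ converge smoothly to $\Sigma$ in the spacetime as $\delta\to0$, and being untrapped is open and boost-invariant.
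\end{proof}

The third deformation rounds off a corner at which all inequalities are strict.

\begin{lemma}\label{lemma_corner}
Let $(dt^2+\gamma_\pm(t),k_\pm)$ be smooth data near $\Sigma\times\{0\}$ in $\Sigma\times\R$. Suppose both satisfy the strict DEC, and that $\cB_-\succ\cB_+$ at $t=0$. For all small $\delta>0$ there are smooth data $(dt^2+\gamma(t),k)$ satisfying the strict DEC that agree with the $\pm$ data for $\pm t\geq\delta$. On $\{|t|\leq\delta\}$ we have $\gamma(t)=\gamma_\pm(0)+O(\delta)$, and the leaves are untrapped if both $\cB_\pm$ are.
\end{lemma}

\begin{proof}
Write $\gamma_+-\gamma_-=tS(t)$ with $S$ smooth, so that $\tr S(0)=2(H_+-H_-)$. Fix a smooth, even function $\phi\geq0$ of integral one that is positive exactly on $(-1,1)$. Let $\psi''(t)=\delta^{-1}\phi(t/\delta)$ with $\psi=0$ for $t\leq-\delta$. Then $\psi=t$ for $t\geq\delta$. Define
$$\gamma=\gamma_-+\psi S,\qquad k=k_-+\psi'(k_+-k_-).$$
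On $\{|t|\leq\delta\}$ we have $\psi=O(\delta)$ and $0\leq\psi'\leq1$. There the pair $(H,T)$ equals $(1-\psi')(H_-,T_-)+\psi'(H_+,T_+)+O(\delta)$, which proves the last assertion.

In \eqref{eq_constraints}, $\psi''$ enters only through $\nu(H)$, $\nu(T)$, and $\dot\omega$. Hence
$$(\mu,J(\nu),J^\top)=\psi''\big[(H_--H_+,\;T_--T_+,\;\omega_+-\omega_-)+O(\delta)\big]+F(x,\psi')+O(\delta),$$
where $F$ is smooth on $\Sigma\times[0,1]$ and independent of $\delta$. The values $F(\cdot,0)$ and $F(\cdot,1)$ are $(\mu_-,J_-)$ and $(\mu_+,J_+)$ at $t=0$. So there are $c,C,z_0>0$ such that, for small $\delta$, we have $\mu-|J|\geq c\psi''-C$ everywhere, and $\mu-|J|\geq c$ wherever $\psi'\notin[z_0,1-z_0]$. Where $\psi'\in[z_0,1-z_0]$, we have $\psi''\geq c'/\delta$ with $c'>0$ independent of $\delta$. The DEC is therefore strict for small $\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm_smooth}}

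We first make the DEC strict near $\partial M$ and boost the boundary. We then enlarge $\Omega$ slightly, so that the corner lies where the DEC is strict on both sides, and apply Lemma \ref{lemma_corner}.

For (iii) we use the following observation twice: an untrapped foliation may be assumed to consist of distance surfaces near the boundary. Indeed, let $t$ be the distance to the boundary and write the nearby leaves as graphs $t=\varphi(z,x)$. After rescaling the parameter $z$, we have $\varphi(z,x)\geq z$ for small $z\geq0$. Let $\chi$ increase from $0$ near $z=0$ to $1$ at a small value of $z$. The graphs $t=(1-\chi(z))z+\chi(z)\varphi(z,x)$ again form a foliation. The altered leaves are $C^2$-close to the boundary, so they are untrapped.

\medskip
\paragraph{Step 1:} Take a collar $\{0\leq t\leq t_1\}\subset W$ of distance surfaces with $H>0$. Change the lapse by
$$\rho=1-\tau\exp\Big(-\Lambda t-\frac1{t_1-t}\Big),\qquad 0\leq t<t_1.$$
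By Lemma \ref{lemma_lapse}, the DEC becomes strict on $\{t<t_1\}$. If $\tau>0$ is small, the relation $\cB(\partial\Omega)\succ\cB(\partial M)^\beta$ persists, untrapped leaves stay untrapped, and $a(M)$ drops by a factor of at most $2$. The leaves are still distance surfaces.

\medskip
\paragraph{Step 2:} Apply Lemma \ref{lemma_boost}. Now $\cB(\partial\Omega)\succ\cB(\partial M)$, the DEC is still strict near $\partial M$, and an untrapped foliation survives. By Lemma \ref{lemma_area}(a), $a(M)$ drops by a further factor of at most $4$.

\medskip
\paragraph{Step 3:} In a larger data set containing $\Omega$, let $t$ be the distance from $\Omega$. For small $t>0$, change the lapse by $\rho=1+\exp(\Lambda t-1/t)$. This joins smoothly to $\Omega$ and makes the DEC strict for $t>0$. Let $\Omega^t$ be $\Omega$ together with the leaves up to parameter $t$, and let $\gamma_t$ be its boundary metric. As $t\to0$, $\cB(\partial\Omega^t)$ converges smoothly to $\cB(\partial\Omega)$.

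Fix a cutoff function $\chi$ on $M$ that equals $1$ near $\partial M$ and is supported in a collar where the DEC is strict. Add $\chi(\gamma_t-\gamma_0)$ to the metric of $M$. This perturbation tends to zero smoothly as $t\to0$. So for small $t$ the DEC is still strict on the support of $\chi$, untrapped leaves stay untrapped, and $\cB(\partial\Omega^t)\succ\cB(\partial M)$. We also take $t$ so small that the leaves of $\Omega^t\setminus\Omega$ are untrapped and this collar projects onto $\partial\Omega^t$ with Lipschitz constant at most $2$.

\medskip
\paragraph{Step 4:} Join $\Omega^t$ to $M$ using the signed distance from their common boundary. Extend the data on each side smoothly across it, and apply Lemma \ref{lemma_corner} with $\delta$ so small that $\Omega$ is not affected. Let $\hat M$ be the part outside $\Omega$. It is a Type 1 extension, and (i) holds after reparametrizing a collar. The last assertion of Lemma \ref{lemma_corner} and the observation above give (iii). The added collar costs a factor of at most $4$ in enclosing area, by Lemma \ref{lemma_area}(a). The $C^0$-small changes in Steps 3 and 4 cost a factor of at most $2$. This proves (ii). \qed

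\section{Gluing and the best constant in the Penrose inequality}\label{sec_glue}

\subsection{Gluing nearly flat data}
Fix a shell $U=\{s_1\leq|x|\leq s_2\}$ and a smaller closed shell $U'$ in its interior. Fix a nonincreasing function $\chi(|x|)$ that goes from $1$ to $0$, with $\chi'$ supported in the interior of $U'$. Define the averaged charges
$$\bar Q(u)=-\int\chi'(s)Q_s(u)\,ds.$$

\begin{prop}\label{prop_glue}
There are $\epsilon_0,C_0>0$, depending only on these choices, with the following property. Let $u_1,u_2$ be smooth data on $U$ satisfying the DEC, with $\|u_i\|\leq\epsilon\leq\epsilon_0$. Put $d=\|u_1-u_2\|$ and $\bar Q(u_2)-\bar Q(u_1)=(\Delta E,\Delta P,\Delta Z,\Delta L)$, and suppose
$$\Delta E>C_0\zeta,\qquad\text{where }\;\zeta=\epsilon d+|\Delta P|+|\Delta Z|+|\Delta L|.$$
Then there are smooth data $u$ on $U$ that satisfy the DEC and $\|u\|\leq C_0\epsilon$, and that agree with $u_i$ near $|x|=s_i$.
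\end{prop}

\begin{proof}
We first spend the energy difference to make the DEC strict on $U'$. With $\Lambda$ as in Lemma \ref{lemma_lapse}, fix smooth functions $b_1(s)\geq0$ and $b_2(s)\leq0$ such that $b_i$ vanishes near $s_i$, $b_i'\geq\Lambda|b_i|$ on $U$, and $b_i'>0$ on $U'$. Functions of the form used in Steps 1 and 3 above will do. Put
$$\eta=\Delta E\Big/\int(-\chi')\,s\,(b_1-b_2)\,ds,$$
so that $0<\eta\leq Cd$. Let $v_i$ be the result of changing the lapse of $u_i$ by $1+\eta b_i$. Then $v_i$ satisfies the DEC on $U$, with $\mu-|J|\geq c\eta$ on $U'$.

Up to an error of norm $O(\eta\epsilon)$, the difference $v_i-u_i$ is $(2\eta b_i\,ds^2,0)$, where $s=|x|$. The charges $Q_s$ of this pair are $(\eta sb_i(s),0,0,0)$. By the choice of $\eta$,
$$\|v_1-v_2\|\leq Cd,\qquad|\bar Q(v_2)-\bar Q(v_1)|\leq C\zeta.$$

Next we interpolate. The field
$$F=\cL\big(\chi v_1+(1-\chi)v_2\big)-\chi\cL v_1-(1-\chi)\cL v_2$$
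is supported in the interior of $U'$. It involves the metric part of $v_1-v_2$ only to first order and the other part only to order zero, so $\|F\|_{C^1}\leq Cd$. By \eqref{eq_flux} and an integration by parts in $s$, its moments are $\bar Q(v_2)-\bar Q(v_1)$. From a fixed ten-dimensional space of smooth fields supported in the interior of $U'$, choose $F_0$ with the same moments. Then $\|F_0\|_{C^1}\leq C\zeta\leq Cd$. Lemma \ref{lemma_bog} in the appendix gives a smooth $w$, supported in the interior of $U'$, with $\cL w=F_0-F$ and $\|w\|\leq Cd$. Define
$$u=\chi v_1+(1-\chi)v_2+w.$$

Off $U'$, $u$ equals $v_1$ or $v_2$. On $U'$, since $\|u-v_i\|\leq Cd$, \eqref{eq_rem} gives
$$\Phi(u)=\chi\Phi(v_1)+(1-\chi)\Phi(v_2)+F_0+O(\epsilon d).$$
Measuring $J(v_i)$ with the metric of $u$ instead of that of $v_i$ causes another error $O(\epsilon d)$. Therefore $\mu-|J|\geq c\eta-C\zeta$ on $U'$, and this is positive if $C_0$ is large.
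\end{proof}

\subsection{Schwarzschild ends}
In isotropic coordinates $(t,z)$, the Schwarzschild metric of mass $m>0$ differs from the Minkowski metric by $O(m/|z|)$, with corresponding decay of all derivatives. The boosted coordinate hyperplanes through the origin carry AF vacuum data near infinity. Their energy-momenta run through all future timelike vectors $(E,P)$ of length $m$. We denote these data by $\Schw(E,P)$. Thus $\Schw(m,0)$ is the static slice.

\begin{lemma}\label{lemma_bend}
Let $(E,P)$ be future timelike of length $m$. For all large $\ell$ there are vacuum data on $\{|x|\geq\ell\}$, with $\frac12g_E\leq g\leq2g_E$, that equal $\Schw(m,0)$ near $|x|=\ell$ and $\Schw(E,P)$ near infinity. The same holds with the two slices interchanged.
\end{lemma}

\begin{proof}
Let $B(\alpha)$ be the boost of rapidity $\alpha$ along the relevant axis. Pull back the Schwarzschild metric by the map $x\mapsto B(\alpha(\log|x|))(0,x)$, where $\alpha$ passes from one required constant value to the other with $|\alpha'|$ small. The Minkowski metric pulls back to $g_E+O(|\alpha'|)$. The differential of the map is bounded in terms of $\max|\alpha|$, and image points satisfy $|z|\geq|x|$. So the Schwarzschild metric pulls back to $g_E+O(|\alpha'|)+O(m/\ell)$. The map is therefore a spacelike immersion into a vacuum spacetime, with the stated bounds.
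\end{proof}

Let $\cC$ be the class of complete initial data sets without boundary that satisfy the DEC and have two ends, one of them designated, each equal near infinity to a static Schwarzschild slice. Masses refer to the designated end. Define
$$c_*=\inf\Big\{\frac{m_{ADM}(Y)}{\sqrt{a(Y)}}\;\Big|\;Y\in\cC,\ a(Y)>0\Big\}.$$
This is finite because $\cC$ contains the Schwarzschild manifold. It is positive by Theorem \ref{thm_ABKK} in the appendix. Let $\cC'$ be defined like $\cC$, except that the designated end need only be AF.

\begin{prop}\label{prop_best}
\begin{enumerate}
\item[(a)] Every $X\in\cC'$ satisfies $m_{ADM}(X)\geq c_*\sqrt{a(X)}$.
\item[(b)] For every future timelike $(E,P)$ and every $\eta>0$, there is $Y\in\cC'$ whose designated end equals $\Schw(E,P)$ near infinity and which satisfies $c_*\sqrt{a(Y)}\geq(1-\eta)|(E,P)|$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $X_\ell$ is obtained from $X\in\cC'$ by changing the designated end on $\{|x|\geq\ell\}$, with $\frac12g_E\leq g\leq2g_E$ on $\{|x|\geq\ell/2\}$. Apply Lemma \ref{lemma_area}(b) to the shell $\{\ell/2\leq|x|\leq\ell\}$. We have $a_{in}\geq a(X)$, and $a(X_\ell;S_0)\geq\pi\ell^2/2$ by radial projection. Hence
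\begin{equation}\label{eq_far}
\liminf_{\ell\to\infty}a(X_\ell)\geq a(X).
\end{equation}

(a) Let $(E,P)$ be the energy-momentum of $X$. Take $m'>m_{ADM}(X)$ and put $E'=\sqrt{m'^2+|P|^2}$, so that $E'>E$. Scale both $X$ and $\Schw(E',P)$ by $\ell^{-1}$, and call the resulting data on $\{1\leq|x|\leq2\}$ $u_1$ and $u_2$. By Lemma \ref{lemma_charges}, $\ell(\bar Q(u_2)-\bar Q(u_1))\to(E'-E,0,0,0)$, while $\ell\epsilon d=O(\ell^{1-2q})\to0$. So for large $\ell$, Proposition \ref{prop_glue} replaces the end of $X$ by $\Schw(E',P)$. Further out, Lemma \ref{lemma_bend} bends it to $\Schw(m',0)$. The result $X_\ell$ lies in $\cC$, so $m'\geq c_*\sqrt{a(X_\ell)}$. Use \eqref{eq_far} and let $m'\searrow m_{ADM}(X)$.

(b) Choose a member of $\cC$ that nearly attains $c_*$, and scale it to have mass $|(E,P)|$. Bend its end to $\Schw(E,P)$ by Lemma \ref{lemma_bend}, at a radius so large that \eqref{eq_far} gives the claim.
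\end{proof}

\section{The Bartnik mass of nearly round spheres}\label{sec_first}

Let $u_j$ be a sequence of smooth data satisfying the DEC on a shell $U_0=\{1-s_0\leq|x|\leq1+s_0\}$. Let $\cB_j$ be the Bartnik data of the unit sphere in $u_j$. We compare $u_j$ with the data $u_j^0$ induced on a graph $t=\varphi_j(x)$ over $U_0$ in Minkowski space. The freedom to take $\varphi_j\neq0$ is needed only for small spheres. Put
$$\epsilon_j=\|u_j\|+\|\varphi_j\|_{C^3},\qquad d_j=\|u_j-u_j^0\|.$$
We assume that there are numbers $\lambda_j\to\infty$ such that:
\begin{enumerate}
\item[(H1)] $\epsilon_j\to0$ and $\lambda_j\epsilon_jd_j\to0$;
\item[(H2)] $\lambda_jQ_s(u_j-u_j^0)\to(E(s),P(s),\varsigma P(s),0)$ uniformly for $|s-1|\leq s_0$, where $E(s),P(s)$ are continuous and $\varsigma\in[-1,1]$ is a constant.
\end{enumerate}
Put $m_*=|(E(1),P(1))|$.

\begin{thm}\label{thm_first}
Assume (H1) and (H2). Let $\Omega_j$ be extendable regions with $\cB(\partial\Omega_j)=\cB_j^{\beta_j}$ for some functions $\beta_j$. Then $\lambda_jm_B^{(i)}(\Omega_j)\to m_*$ for $i=1,2,3$.
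\end{thm}

The theorem follows from two propositions, both stated under (H1) and (H2).

\begin{prop}\label{prop_upper}
Let $m'>m_*$. For large $j$ there is an exterior $M_j$ with an untrapped foliation such that $\cB_j\succ\cB(\partial M_j)$ and $m_{ADM}(M_j)=m'/\lambda_j$.
\end{prop}

\begin{prop}\label{prop_lower}
Let $M_j$ be exteriors whose boundaries have $H>0$, and suppose $\cB_j\succeq\cB(\partial M_j)^{\beta'_j}$ for some functions $\beta'_j$. If $\lambda_j^2a(M_j)\to\infty$, then $\liminf\lambda_jm_{ADM}(M_j)\geq m_*$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_first}]
For large $j$ the boundary $\partial\Omega_j$ is untrapped. By Theorem \ref{thm_smooth}, the exterior from Proposition \ref{prop_upper} can be turned into a Type 1 extension of $\Omega_j$ with the same mass and an untrapped foliation. So $\limsup\lambda_jm_B^{(1)}(\Omega_j)\leq m_*$. Conversely, any Type 3 extensions $M_j$ satisfying $\cN$ have $a(M_j)=|\partial\Omega_j|\to4\pi$. Proposition \ref{prop_lower} then gives $\liminf\lambda_jm_B^{(3)}(\Omega_j)\geq m_*$.
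\end{proof}

\subsection{Comparison data}
The two propositions share a construction. Fix $m'>0$ with $m'\neq m_*$, and a small $\vartheta>0$. Let
$$U=\begin{cases}\{1+\vartheta\leq|x|\leq1+2\vartheta\}&\text{if }m'>m_*,\\ \{1-2\vartheta\leq|x|\leq1-\vartheta\}&\text{if }m'<m_*.\end{cases}$$
Let $(\bar E,\bar P)$ be the average of $(E(s),P(s))$ with the weight $-\chi'$ used in Proposition \ref{prop_glue} for this shell. Put
$$E'=\sqrt{m'^2+|\bar P|^2},\qquad y=\varsigma\bar P/E'.$$
As $\vartheta\to0$ we have $(\bar E,\bar P)\to(E(1),P(1))$. So we can fix $\vartheta<s_0/4$ such that $E'-\bar E$ has the sign of $m'-m_*$, and $|y|<1-4\vartheta$.

Let $w_j$ be $\Schw(E',\bar P)$, scaled by $\lambda_j^{-1}$ and centered at $y$ as in Lemma \ref{lemma_charges}. These are the data of the hyperplane $t=0$ in a Schwarzschild metric $\mathbf g_j$. On compact sets away from the world line of the center, $\mathbf g_j$ is within $O(\lambda_j^{-1})$ of the Minkowski metric in $C^3$. Since $E'y=\varsigma\bar P$ and $y\times\bar P=0$, Lemma \ref{lemma_charges} gives $\lambda_j\bar Q(w_j)\to(E',\bar P,\varsigma\bar P,0)$.

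Multiply $\varphi_j$ by a fixed cutoff function that equals $1$ on $U$ and is supported in $\{1-3\vartheta<|x|<1+3\vartheta\}$. Let $v_j$ be the vacuum data induced by $\mathbf g_j$ on the graph of this product. Induced data depend smoothly on the graph and on the ambient metric, so on $U$
$$\|v_j-u_j^0-w_j\|\leq C\epsilon_j/\lambda_j.$$
Thus $\|u_j\|+\|v_j\|\leq C(\epsilon_j+\lambda_j^{-1})$ and $\|u_j-v_j\|\leq d_j+C\lambda_j^{-1}$. By (H1) the product of these two bounds is $o(\lambda_j^{-1})$. By (H2),
$$\lambda_j\big(\bar Q(v_j)-\bar Q(u_j)\big)\to(E'-\bar E,0,0,0).$$
For large $j$, Proposition \ref{prop_glue} therefore joins $u_j$ and $v_j$ across $U$. The data $v_j$ lie on the outside if $m'>m_*$, and on the inside if $m'<m_*$.

We also note that the lapse of $u_j$ may first be changed by
\begin{equation}\label{eq_slack}
\rho_\pm=1\pm\tau_je^{\pm\Lambda|x|},\qquad0<\tau_j=o(\lambda_j^{-1}).
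\end{equation}
This preserves the DEC by Lemma \ref{lemma_lapse}, and it preserves (H1) and (H2). Its only effect on $\cB_j$ is to lower $H$ strictly in the case of $\rho_+$, and to raise $H$ strictly in the case of $\rho_-$.

\subsection{The two bounds}

\begin{proof}[Proof of Proposition \ref{prop_upper}]
Change the lapse of $u_j$ by $\rho_+$, and join the result across $U$ to $v_j$. Let $M_j$ be the part $\{|x|\geq1\}$. It satisfies the DEC, has mass $m'/\lambda_j$, and its boundary data are $\prec\cB_j$. As $j\to\infty$, the quantity $|h|+|x||\partial h|+|x||k|$ tends to zero uniformly on $M_j$. Hence the coordinate spheres are untrapped for large $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_lower}]
We may assume $m_*>0$. Fix $0<m'<m_*$ and $0<\eta<1$. With $E',\bar P,y$ as above, Proposition \ref{prop_best}(b) provides $Y\in\cC'$ that equals $\Schw(E',\bar P)$ near infinity and satisfies
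\begin{equation}\label{eq_plug}
c_*\sqrt{a(Y)}\geq(1-\eta)m'.
\end{equation}
Scale $Y$ by $\lambda_j^{-1}$ and center it at $y$. For large $j$ it coincides with $w_j$ on $\{|x|\geq1-4\vartheta\}$, and there we replace it by $v_j$. Change the lapse of $u_j$ by $\rho_-$ and join the result to $v_j$ across $U$. Let $Y_j$ be everything inside the unit sphere, including the second end of $Y$.

The region $Y_j$ is extendable, because $u_j$ is defined beyond the unit sphere. Its boundary is untrapped, and $\cB(\partial Y_j)\succ\cB(\partial M_j)^{\beta'_j}$. Theorem \ref{thm_smooth} gives a Type 1 extension $\hat M_j$ of $Y_j$ with the same mass as $M_j$ and with $a(\hat M_j)\geq a(M_j)/64$. Then $X_j=Y_j\cup\hat M_j$ belongs to $\cC'$.

To estimate $a(X_j)$, apply Lemma \ref{lemma_area}(b) to the shell $\{1-4\vartheta\leq|x|\leq1-3\vartheta\}$. Inside its outer sphere, $X_j$ coincides with the scaled copy of $Y$, so $a_{in}\geq\lambda_j^{-2}a(Y)$. On $\{1-4\vartheta\leq|x|\leq1\}$ the metric converges uniformly to $g_E$. Lemma \ref{lemma_area}(a), applied to the radial projection, therefore gives $a(X_j;S_0)\geq c\,a(M_j)$ with $c>0$ independent of $j$. By hypothesis this exceeds $\lambda_j^{-2}a(Y)$ for large $j$. Hence
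$$a(X_j)+Ca(X_j)^{3/2}\geq\lambda_j^{-2}a(Y),$$
and so $\liminf\lambda_j^2a(X_j)\geq a(Y)$. Proposition \ref{prop_best}(a) and \eqref{eq_plug} now yield
$$\liminf_{j\to\infty}\lambda_jm_{ADM}(M_j)\geq\liminf_{j\to\infty}c_*\lambda_j\sqrt{a(X_j)}\geq c_*\sqrt{a(Y)}\geq(1-\eta)m'.$$
Let $\eta\searrow0$ and $m'\nearrow m_*$.
\end{proof}

\section{Proofs of Theorems \ref{thm_adm}, \ref{thm_bondi}, and \ref{thm_small}}\label{sec_limits}

In each case we scale the region by $r^{-1}$ and verify (H1) and (H2) along an arbitrary sequence of radii, indexing by $r$ instead of $j$. All of the regions are extendable, since they lie inside the given data set.

\subsection{Spatial infinity}
Let $u_r$ be the scaled data on $\{\frac12\leq|x|\leq\frac32\}$, and take $\varphi_r=0$ and $\lambda_r=r$. Then $\lambda_r\epsilon_rd_r=O(r^{1-2q})\to0$. Lemma \ref{lemma_charges} with $y=0$ gives (H2), with $\varsigma=0$ and with $(E(s),P(s))$ equal to the ADM energy-momentum. Theorem \ref{thm_adm} follows from Theorem \ref{thm_first}. \qed

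\subsection{Null infinity}
On the coordinate sphere of radius $r$,
\begin{align*}
H&=2\sqrt{1+r^{-2}}-\tfrac32r^{-3}\tr_\sigma\mathbf m+O(r^{-4}),\\
T&=2+r^{-3}\tr_\sigma(\mathbf p-\mathbf m)+O(r^{-4}).
\end{align*}
So $H+T=4+O(r^{-2})$ and $H-T=r^{-2}-2\fm r^{-3}+O(r^{-4})$. The boost that makes $T$ vanish is
$$\beta=\tfrac12\log\frac{H-T}{H+T}=-\log(2r)-\frac{\fm}{r}+O(r^{-2}).$$
After this boost and scaling by $r^{-1}$, the Bartnik data are $\cB_r=(\tilde\gamma,\tilde H,0,\tilde\omega)$, where
$$\tilde\gamma=\sigma+O(r^{-3}),\qquad\tilde H=2-\frac{2\fm}{r}+O(r^{-2}),\qquad\tilde\omega=-\frac{d\fm}{r}+O(r^{-2})$$
in every $C^l$ norm. We realize $\cB_r$ in a nearly flat shell.

With $s=|x|$ and $N=2/\tilde H$, let $u'_r$ be the data
$$g=N^2ds^2+s^2\tilde\gamma,\qquad k=N(ds\otimes\tilde\omega+\tilde\omega\otimes ds)$$
on $\{\frac12\leq s\leq\frac32\}$. They induce $\cB_r$ on the unit sphere and are $O(r^{-1})$ in every $C^l$ norm. Up to $O(r^{-2})$ we have $h=2r^{-1}\fm\,ds^2$, and the flux through the unit sphere against $(f,V)$ is
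$$\frac1{4\pi r}\int_{S^2}\fm f-\frac1{8\pi r}\int_{S^2}d\fm(V^\top)+O(r^{-2}).$$
Since $\Delta_\sigma x^i=-2x^i$ and rotation fields are divergence-free,
\begin{equation}\label{eq_bondi}
rQ_1(u'_r)\to(E_B,-P_B,P_B,0).
\end{equation}

Next we add a correction $w$ with $\cL w=-\cL u'_r$. We seek it in the form $\hat h_{ij}=\phi x_ix_j$ and $\hat k_{ij}=x_i\xi_j+x_j\xi_i+\psi x_ix_j$, where $\xi\cdot x=0$. Then
$$\cL w=\Big(\tfrac12(s\partial_s+3)(s\partial_s+4)\phi,\;\;(s\partial_s+4)\xi+\big(\Div\xi+(s\partial_s+4)\psi\big)x\Big).$$
We can thus solve for $\phi$, then $\xi$, then $\psi$ by integrating along rays, with $\phi,\partial_s\phi,\xi,\psi$ all zero at $s=1$. The correction has $\|w\|=O(r^{-1})$. It changes neither $Q_1$ nor the Bartnik data of the unit sphere. By \eqref{eq_flux}, $Q_s(u'_r+w)$ is independent of $s$. By \eqref{eq_rem}, $\Phi(u'_r+w)=O(r^{-2})$.

Finally, restrict to $|s-1|\leq s_0=\min\{\frac12,\Lambda^{-1}\}$ and change the lapse by $1+C_1r^{-2}(s-1)$. For a large constant $C_1$, Lemma \ref{lemma_lapse} shows that the resulting data $u_r$ satisfy the DEC. They still induce $\cB_r$ on the unit sphere, and they differ from $u'_r+w$ by $O(r^{-2})$. With $\varphi_r=0$ and $\lambda_r=r$, (H1) is clear, and \eqref{eq_bondi} gives (H2) with $\varsigma=-1$. Theorem \ref{thm_bondi} follows. \qed

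\subsection{Small spheres}
Let $u_r$ be the scaled data on $\{|x|\leq2\}$, in normal coordinates at $p$. Then $h=O(r^2)$ in $C^2$, and the components of $k$ are $rk_{ij}(p)+O(r^2)$ in $C^1$. Take
$$\varphi_r=\tfrac r2k_{ij}(p)x^ix^j,\qquad\lambda_r=r^{-2}.$$
The graph of $\varphi_r$ has metric $g_E+O(r^2)$ and second fundamental form $rk_{ij}(p)+O(r^3)$. So $\epsilon_r=O(r)$ and $d_r=O(r^2)$, and (H1) holds. Since $\Phi(u_r^0)=0$, \eqref{eq_rem} gives
$$\cL(u_r-u_r^0)=\Phi(u_r)+O(r^3)=r^2(\mu(p),J(p))+O(r^3)$$
on the whole ball. By \eqref{eq_flux},
$$\lambda_rQ_s(u_r-u_r^0)\to\frac{s^3}6\big(\mu(p),J(p),0,0\big).$$
This is (H2) with $\varsigma=0$. The scaled ball has Bartnik mass $r^{-1}m_B^{(i)}(B_r(p))$, so Theorem \ref{thm_small} follows. \qed

\section{Discussion of condition $\cN$ and further consequences}\label{sec_N}

Proposition \ref{prop_lower} requires only that the enclosing area be large compared with the square of the expected mass. We give three applications of this flexibility. The first is the spacetime form of the exhaustion property of \cite{HI}.

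\begin{cor}
Let $X$ be as in Theorem \ref{thm_adm}. Let $D_j$ be an exhaustion of $X$ by compact regions with outward-minimizing boundary. Then $m_B^{(1)}(D_j)\to m_{ADM}(X)$.
\end{cor}

\begin{proof}
The exterior of $D_j$ in $X$ is a competitor, so $m_B^{(1)}(D_j)\leq m_{ADM}(X)$. Choose $r_j\to\infty$ with $\Omega_{2r_j}\subset D_j$. Let $M_j$ be any Type 1 extension of $D_j$ satisfying $\cN$, and let $M_j'$ be the part of $D_j\cup M_j$ outside $\Omega_{r_j}$. For a compact domain $G\supset\Omega_{r_j}$,
$$|\partial G|+|\partial D_j|\geq|\partial(G\cap D_j)|+|\partial(G\cup D_j)|.$$
The last term is at least $|\partial D_j|$, so $|\partial G|\geq|\partial(G\cap D_j)|\geq2\pi r_j^2$ for large $j$. Now apply Proposition \ref{prop_lower} to $M_j'$, scaled by $r_j^{-1}$.
\end{proof}

The second concerns the non-degeneracy condition used in \cite{AKMS}.

\begin{cor}\label{cor_AKMS}
Theorems \ref{thm_adm} and \ref{thm_small} also hold for $m_B^{(1)}$ when $\cN$ is the condition that every closed minimal surface in $\Omega\cup M$ lies in $\Omega$.
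\end{cor}

\begin{proof}
An extension with an untrapped foliation satisfies this condition, by the maximum principle, so the upper bounds stand. For the lower bounds, scale so that $\Omega$ contains the nearly flat shell $\{\frac12\leq|x|\leq1\}$. It suffices to show that $a(M)\geq c$ for a universal $c>0$. We argue as in \cite{HI,AKMS}.

Let $G$ minimize $|\partial G|$ among compact domains containing the inside of $\{|x|=\frac12\}$. Its boundary is $C^{1,1}$ and is minimal away from the obstacle \cite[Theorem 1.3]{HI}. Clearly $a(M)\geq|\partial G|$. Let $S=\{|x|=\frac34\}$. If $\partial G$ meets $S$, the monotonicity formula bounds $|\partial G|$ from below. If $S$ is disjoint from $G$, every radial segment from $|x|=\frac12$ to $S$ meets $\partial G$, which again gives a bound. Otherwise $G$ contains $S$ in its interior, and by minimality it contains everything inside $S$. Then $\partial G$ is a closed minimal surface, so it lies in $\Omega$. Every radial segment from $S$ to $\partial\Omega$ therefore meets $\partial G$, and the bound follows once more.
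\end{proof}

The third extends Jauregui's lower semicontinuity theorem for the ADM mass \cite{Ja2} to $k\neq0$.

\begin{cor}
Let $X$ and $X_j$ be as in Theorem \ref{thm_adm}, and assume that no $X_j$ contains a closed minimal surface. Suppose that each $\Omega_r\subset X$ embeds in $X_j$ for large $j$, so that the pulled-back data converge to $(g,k)$ in $C^2\times C^1$. Then $m_{ADM}(X)\leq\liminf m_{ADM}(X_j)$.
\end{cor}

\begin{proof}
Choose $r_j\to\infty$ so slowly that, after scaling by $r_j^{-1}$, the data of $X_j$ and $X$ on $\{\frac12\leq|x|\leq\frac32\}$ differ by $o(r_j^{-1})$. The scaled data of $X_j$ then satisfy (H1) and (H2) with $\lambda_j=r_j$ and $m_*=m_{ADM}(X)$. The proof of Corollary \ref{cor_AKMS} bounds the enclosing area of the unit sphere from below. Apply Proposition \ref{prop_lower}.
\end{proof}

\begin{remark}
We do not show that $m_B^{(1)}$, $m_B^{(2)}$, and $m_B^{(3)}$ agree on a fixed region, only that they have the same limits. In vacuum, Theorem \ref{thm_small} gives $o(r^3)$ and does not identify the next term. The lower bounds use control of the enclosing area, and we make no claim for a condition $\cN$ that excludes only apparent horizons.
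\end{remark}

\section*{Appendix: the Penrose-type inequality and Bogovski\u{\i}'s operator}

We record the two outside results on which section \ref{sec_glue} depends.

\begin{thm}[{\cite[Theorem 1.1]{ABKK}}]\label{thm_ABKK}
There is a universal constant $c>0$ such that $m_{ADM}(Y)\geq c\sqrt{a(Y)}$ for every $Y\in\cC$.
\end{thm}

The statement in \cite{ABKK} is for complete, orientable, AF 3-dimensional data satisfying the DEC. It bounds the mass of an end from below by a universal multiple of $\sqrt{\mathcal A}$, where $\mathcal A$ is the least area needed to enclose an outermost apparent horizon. Its decay hypotheses hold on $\cC$, since the ends are static Schwarzschild slices. Large spheres in the second end of $Y$ are trapped as seen from the designated end. Hence an outermost apparent horizon separates the two ends, and $\mathcal A\geq a(Y)$. The theorem is applied in the same way in the proof of \cite[Theorem 2]{AKMS}.

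The second result is Bogovski\u{\i}'s theorem \cite[Section III.3]{Ga}. Let $O\subset\R^3$ be a bounded, connected, open set with smooth boundary. There is a linear operator taking each $f\in C_c^\infty(O)$ of integral zero to a vector field in $C^\infty_c(O)$ with divergence $f$, and it is bounded from $W^{l,p}$ to $W^{l+1,p}$ for $l\geq0$ and $1<p<\infty$. It has the following consequence (cf. \cite{MOT}).

\begin{lemma}\label{lemma_bog}
If $F=(F^0,F^1)\in C_c^\infty(O)$ has vanishing moments, then $\cL w=F$ for some $w\in C_c^\infty(O)$ with $\|w\|\leq C\|F\|_{C^1}$.
\end{lemma}

\begin{proof}
Solve $\partial_iV_i=F^0$. Since $\int V_i=-\int x^iF^0=0$, we can solve $\partial_jD_{ij}=V_i$. Put $\hat h_{ij}=D_{ij}+D_{ji}$.

Next solve $\partial_jB_{ij}=F^1_i$. The integral $\int B_{ij}=-\int x^jF^1_i$ is symmetric in $i,j$, because the rotational moments vanish. So we can solve $\partial_lY_{ijl}=\frac12(B_{ij}-B_{ji})$ with $Y_{ijl}=-Y_{jil}$. Put
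$$\hat k_{ij}=B_{ij}+\partial_l\left(Y_{ilj}+Y_{jli}-Y_{ijl}\right).$$
This tensor is symmetric. The expression in parentheses is antisymmetric in $j,l$, so $\partial_j\hat k_{ij}=F^1_i$. Taking $p=4$, we obtain bounds for $\hat h$ in $W^{3,4}\subset C^2$ and for $\hat k$ in $W^{2,4}\subset C^1$ in terms of $\|F\|_{W^{1,4}}$. Finally, $h=\hat h-\frac12(\tr\hat h)g_E$, and likewise for $k$.
\end{proof}

\end{document}
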